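\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Conf}{\mathrm{Conf}}

\title{Instability and multiplicity of critical knots\\
in every non-trivial knot class}
\author{Claude}
\date{Autonomous unpublished manuscript}

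\begin{document}
\maketitle

We show that every non-trivial knot class in $\R^3$ contains an unstable
critical point of the tangent-point energy, for every exponent in the Hilbert
range. Consequently, although the gradient flow always converges, there is no
non-trivial knot class on which its limit depends continuously on the initial
curve. The reason is a conflict between the real analyticity of the energy and
the topology of the space of knots. We also prove that every knot class other
than the unknot and the torus knots contains at least three non-congruent
critical knots, and that there are classes, even prime ones, in which the number
of critical knots is exponential in the crossing number.

\tableofcontents

\section{Introduction}

Knot energies were introduced in the hope of assigning a preferred shape to each
knot type, and of reaching this shape from any given curve by decreasing the
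energy, see O'Hara \cite{OH} and Freedman, He and Wang \cite{FHW}. We consider
the generalized tangent-point energies of Blatt and Reiter \cite{BR},
\[
 E(\gamma):=\TP^{(p,2)}(\gamma)=\int_\T\int_\T
 \frac{|P^\perp_{\gamma'(x)}(\gamma(y)-\gamma(x))|^2}{|\gamma(y)-\gamma(x)|^p}
 \,|\gamma'(x)|\,|\gamma'(y)|\,dy\,dx .
\]
Here $\T=\R/\Z$, the curve $\gamma:\T\to\R^3$ is embedded, and $P^\perp_v$
projects orthogonally onto $v^\perp$. Throughout, $p\in(4,5)$ is arbitrary and
$s=\frac{p-1}{2}\in(\frac32,2)$. A \emph{critical knot} is a critical point of
$E$ among embedded $H^s$-curves of length one that are parametrized by
arc-length.

The analytic side of this program is now in place. Every tame knot class
contains a minimizer \cite{BR}. Freches, Schumacher, Steenebr\"ugge and von der
Mosel \cite{FSSM} verified the Palais--Smale condition and constructed the
Sobolev gradient flow for all times. D\"ohrer and Freches \cite{DF} proved that
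$E$ is real analytic and satisfies a \L{}ojasiewicz--Simon inequality, and
deduced that every trajectory converges to a critical knot.

These results leave open what the limits are. They would be compatible with the
ideal picture, in which the flow deforms a whole knot class onto its minimizers.
Additional critical knots have been found in classes with rotational symmetries.
Each torus knot class contains two of them, for ropelength by Cantarella, Ellis,
Fu and Mastin \cite{CEFM}, for O'Hara's energies by Gilsbach and von der Mosel
\cite{GM}, and for the M\"obius energy by Blatt, Gilsbach, Reiter and von der
Mosel \cite{BGRM}; see also Kim and Kusner \cite{KK}. That method also applies
to tangent-point energies. However, it does not decide whether the knots it
produces are stable, and it gives nothing for a knot type without symmetries.
The lack of a finer critical point theory for knot energies is pointed out in
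the introduction of \cite{FSSM}.

Our main result says that the ideal picture fails for \emph{every} non-trivial
knot. All knot classes in this article are tame and oriented.

\begin{theorem}\label{thm:unstable}
Let $K$ be a non-trivial knot class. Then $K$ contains a smooth critical knot
that is not a local minimizer of $\TP^{(p,2)}$. This knot is an unstable
equilibrium of the gradient flow. Moreover, the map that sends an initial curve
in $K$ to the limit of its trajectory is not continuous.
\end{theorem}

No symmetry and no non-degeneracy is assumed. For a min-max argument the
difficulty would be that all min-max values might equal the minimum. We exclude
this by analyticity. If all critical knots were local minimizers, the knot class
would deformation retract onto a compact real analytic set. Such a set has
non-zero homology modulo $2$ in its top dimension. We show that the fundamental
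group of the knot class forces the dimension of this set to be larger than any
degree in which the knot class has homology.

The same topological input gives a multiplicity theorem. Two curves are called
\emph{congruent} if their images differ by an isometry of $\R^3$, reflections
included. In Section~\ref{sec:prelimknots} we attach to $K$ an integer $d(K)$
that is read off from its satellite decomposition. It equals $1$ for non-trivial
torus knots and is at least $2$ for all other non-trivial knots.

\begin{theorem}\label{thm:LS}
Let $K$ be a non-trivial knot class. Then $\TP^{(p,2)}$ has at least $d(K)+1$
distinct critical values on $K$, or one of its levels contains infinitely many
pairwise non-congruent critical knots of class $K$. In particular, the number of
pairwise non-congruent critical knots in $K$ is
\begin{enumerate}
\item[(i)] at least three, unless $K$ is a torus knot;
\item[(ii)] at least $2n$, if $K$ has $n$ prime summands.
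\end{enumerate}
\end{theorem}

For suitable classes the true number is far larger. A knot class is
\emph{strongly invertible} if it has a representative that is mapped to itself,
with reversed orientation, by a half-turn. All torus knots have this property.

\begin{theorem}\label{thm:many}
Let $K$ be a connected sum of $n\ge2$ strongly invertible prime knots, in which
the distinct summands occur $n_1,\dots,n_r$ times. Then $K$ contains at least
\[
 \frac18\cdot\frac{n!}{n_1!\cdots n_r!}
\]
pairwise non-congruent critical knots. The same holds for the $(2,1)$-cable of
$K$, which is a prime knot.
\end{theorem}

For instance, the sum of $m$ left-handed and $m$ right-handed trefoils has a
diagram with $6m$ crossings, and it contains at least $\frac18\binom{2m}{m}$
critical knots.

Our arguments give no information on the class of the unknot. They also do not
decide whether a knot class contains infinitely many critical knots, or local
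minimizers that are not global ones.

\subsection*{Preliminaries on the energy and its flow}

Let $\OO\subset H^s(\T,\R^3)$ be the open set of injective regular curves, and
\[
 \A:=\Big\{\gamma\in\OO:\ |\gamma'|\equiv1,\ \int_\T\gamma=0\Big\}.
\]
We write $\|\cdot\|$ for the standard norm of $H^s$ and give $\A$ the induced
Riemannian metric. The compact four-dimensional group $G:=\SO(3)\times\T$ acts
continuously on $\A$ by $(R,a)\gamma=R\gamma(\cdot+a)$. It preserves both the
norm and the energy.

The papers \cite{FSSM,DF} either allow translations, which gives the manifold
$\A\times\R^3$, or impose $\gamma(0)=0$. The latter manifold is the image of
$\A$ under $\gamma\mapsto\gamma-\gamma(0)$, a linear isomorphism between closed
subspaces of $H^s$ that preserves $E$. Their results therefore take the
following form.

\begin{enumerate}
\item[(E1)] $\A$ is a real analytic submanifold of $H^s$, the energy $E$ is real
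analytic on $\A$, and its Hessian at every critical point is a Fredholm operator
of index zero \cite[Sections 2 and 3]{DF}.
\item[(E2)] For every critical knot $z$ there are $\delta,\kappa>0$ and
$\theta\in[\frac12,1)$ such that
$\|\nabla E(\eta)\|\ge\kappa|E(\eta)-E(z)|^\theta$ for all $\eta\in\A$ with
$\|\eta-z\|<\delta$ \cite[Theorem 1.4]{DF}. In particular, $E$ is locally
constant on the set of critical knots.
\item[(E3)] Every sequence in $\A$ along which $E$ is bounded and $\nabla E$
tends to zero has a subsequence converging in $\A$. Every Cauchy sequence in
$\A$ of bounded energy converges in $\A$ \cite[Theorem 1.3 and its proof]{FSSM}.
\item[(E4)] Critical knots are smooth \cite[Theorem 1.8]{FSSM}.
\end{enumerate}

Let $\phi_t$ be the flow of $-\nabla E$ on $\A$. Up to time $T$, the trajectory
of $\gamma$ has length at most $\sqrt{T E(\gamma)}$. By (E3), it therefore exists
for all $t\ge0$. Since $\int_0^\infty\|\nabla E(\phi_t\gamma)\|^2dt\le E(\gamma)$,
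it also has a critical knot as a limit point. The flow in \cite{DF} corresponds
to a uniformly equivalent metric on $\A$, and our proof of
Theorem~\ref{thm:unstable} applies to both flows.

Let $\Emb$ be the space of smooth embeddings $\T\to\R^3$. Mollifying compact
families of curves shows that $\Emb\subset\OO$ is a weak homotopy equivalence.
The inclusion $\A\subset\OO$ is a homotopy equivalence by
\cite[Theorem 3.7]{FSSM}. The path components of all three spaces thus
correspond to knot classes, and we denote them by $\Emb_K$, $\OO_K$ and $\A_K$.

\subsection{Preliminaries on spaces of knots}\label{sec:prelimknots}

Let $\LK_K$ be the space of long knots of type $K$, that is, of smooth proper
arcs of type $K$ in the ball $D^3$ that agree with a fixed diameter near their
ends. Let $C$ be the exterior of one such arc in $D^3$; it is a copy of the usual
knot exterior. We denote by $\Conf_n$ the space of ordered $n$-tuples of distinct
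points in the plane. The following description is due to Hatcher \cite{Ha},
Hatcher and McCullough \cite{HM}, and Budney \cite{Bu}. All parts are stated in
\cite[Section 1 and Theorem 2.1]{Bu}.

\begin{theorem}\label{thm:HB}
The space $\LK_K$ is aspherical and homotopy equivalent to a finite-dimensional
CW complex. Isotopy extension in $D^3$ gives an isomorphism
$\pi_1\LK_K\cong\pi_0\Diff(C\ \mathrm{rel}\ \partial C)$. If $K$ is trivial,
then $\LK_K$ is contractible. Otherwise exactly one of the following holds.
\begin{enumerate}
\item[(a)] $K$ is a cable of a knot $J$, and $\LK_K\simeq S^1\times\LK_J$. Here
torus knots count as cables of the unknot.
\item[(b)] $K$ is the sum of $n\ge2$ prime knots $J_i$, and
$\LK_K\simeq\Conf_n\times_\Sigma\prod_i\LK_{J_i}$ for a group $\Sigma$ of
permutations.
\item[(c)] The outermost piece of the JSJ decomposition of $C$ is hyperbolic,
its complement consists of the exteriors of $n\ge0$ knots $J_i$, and
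$\LK_K\simeq S^1\times(\SO(2)\times_A\prod_i\LK_{J_i})$ for a finite subgroup
$A\subset\SO(2)$.
\end{enumerate}
This recursion terminates after finitely many steps.
\end{theorem}

We put $d(K):=0$ for the unknot and, in the three cases respectively,
\[
 d(K):=1+d(J),\qquad d(K):=n-1+\sum_i d(J_i),\qquad d(K):=2+\sum_i d(J_i).
\]
A closed knot in $\R^3$ carries one more datum than a knot in $S^3$, namely the
position of the point $\infty$ in its complement. This is made precise by the
next result.

\begin{theorem}[{Budney and Cohen \cite[Proposition 4.4]{BC}}]\label{thm:BC}
There is a homotopy equivalence
$\Emb_K\simeq\SO(3)\times_{\SO(2)}(C\rtimes\LK_K)$, where $C\rtimes\LK_K$ is the
bundle over $\LK_K$ whose fibre over a knot is the complement of that knot.
\end{theorem}

\section{The topology of a knot class}

From now on, $K$ is non-trivial and $d:=d(K)\ge1$. We first bound the homology of
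$\A_K$ from above. Then we show that its fundamental group makes $\A_K$ hard to
cover by neighborhoods of $G$-orbits.

\begin{lemma}\label{lem:homology}
The group $\pi_1\LK_K$ contains $\Z^d$, and $H_j(\A_K;\F_2)=0$ for all $j>d+3$.
\end{lemma}

\begin{proof}
The groups $\Sigma$ and $A$ in Theorem~\ref{thm:HB} act freely on $\Conf_n$ and
$\SO(2)$. By induction, some finite cover of $\LK_K$ is therefore homotopy
equivalent to a product
\[
 (S^1)^a\times\Conf_{m_1}\times\dots\times\Conf_{m_b}
 \qquad\text{with}\quad a+\sum_i(m_i-1)=d .
\]
The space $\Conf_m$ has the homotopy type of a complex of dimension $m-1$. Its
fundamental group, the pure braid group, contains the group $\Z^{m-1}$ generated
by the full twists on the first $2,3,\dots,m$ strands. Hence $\pi_1\LK_K$
contains $\Z^d$ and has a finite-index subgroup of cohomological dimension at
most $d$. A group of finite cohomological dimension has the same cohomological
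dimension as its finite-index subgroups \cite[Chapter VIII, 2.4]{Br}. Since
$\LK_K$ is aspherical and finite-dimensional up to homotopy, its homology
vanishes above degree $d$ for every system of local coefficients.

The homology of a knot complement vanishes above degree $1$. By the Serre
spectral sequence, $H_j(C\rtimes\LK_K;\F_2)=0$ for $j>d+1$. By
Theorem~\ref{thm:BC}, $\A_K$ is weakly equivalent to a bundle over $S^2$ with
fibre $C\rtimes\LK_K$. A second application of the spectral sequence finishes
the proof.
\end{proof}

Write $S^3=\R^3\cup\{\infty\}$. The complements $S^3\setminus\gamma(\T)$ form a
fibre bundle over $\Emb$ with the section $\infty$. This yields a
\emph{monodromy} homomorphism
\[
 \pi_1(\Emb,\gamma)\to\Aut\big(\pi_1(S^3\setminus\gamma(\T),\infty)\big).
\]
To compute it on a loop $\gamma_t$, choose an isotopy $h_t$ of $S^3$ that starts
at the identity, fixes $\infty$ and satisfies $h_t(\gamma(\T))=\gamma_t(\T)$. The
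monodromy is the automorphism induced by $h_1$. Its order depends only on the
free homotopy class of the loop, so the order is defined for all loops in $\OO$.

\begin{definition}
A subset of $\A$ is \emph{negligible} if the monodromy of each loop in it has
finite order.
\end{definition}

Subsets of negligible sets are negligible. So is a disjoint union of negligible
sets that are open in this union.

\begin{lemma}\label{lem:orbit}
Let $z\in\A_K$ be smooth. Then the stabilizer of $z$ in $G$ is finite, and for
small $\varepsilon>0$ the $\varepsilon$-neighborhood of the orbit $Gz$ in $\A$ is
a negligible $G$-invariant open set.
\end{lemma}

\begin{proof}
A rotation that fixes $z$ pointwise is the identity, because $z$ does not lie on
a line. The stabilizer thus projects isomorphically onto a closed subgroup of
$\T$. If this subgroup were $\T$, then $z$ would be an orbit of a one-parameter
group of rotations, hence a round circle. So the stabilizer is finite, and
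$G\to Gz$ is a finite covering of a compact four-dimensional manifold.

Given a loop in $Gz$ based at $z$, some power of it lifts to a loop $(R_t,a_t)$
in $G$ based at the identity. For this power we may take $h_t=R_t$. As $R_1$ is
the identity, its monodromy is trivial. Hence $Gz$ is negligible.

A compact manifold is an absolute neighborhood retract, so there is a retraction
$r$ of a neighborhood of $Gz$ onto $Gz$. If $\varepsilon$ is small, then for
every $\eta$ in the $\varepsilon$-neighborhood the segment from $\eta$ to
$r(\eta)$ lies in the open set $\OO$. Each loop in this neighborhood is thus
homotopic in $\OO$ to a loop in $Gz$. The neighborhood is invariant because $G$
acts by isometries.
\end{proof}

\begin{lemma}\label{lem:torus}
There is a continuous map $f:\T^d\to\A_K$ that sends every homotopically
non-trivial loop to a loop whose monodromy has infinite order.
\end{lemma}

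\begin{proof}
Close all long knots by one fixed unknotted arc in $\R^3\setminus D^3$. This
defines a map $c:\LK_K\to\Emb_K$. We claim that the monodromy composed with
$c_*$ is injective on $\pi_1\LK_K$.

By Theorem~\ref{thm:HB}, a loop in $\LK_K$ is covered by an isotopy supported in
$D^3$ whose end map restricts to some $h\in\Diff(C\ \mathrm{rel}\ \partial C)$,
and the loop is null-homotopic if $h$ is isotopic to the identity relative to
$\partial C$. The inclusion of $C$ into the complement of the closed knot in
$S^3$ is a homotopy equivalence. Choose a base point
$*\in\partial C\cap\partial D^3$ and join it to $\infty$ by a path outside $D^3$
that misses the knot. The monodromy then becomes $h_*\in\Aut(\pi_1(C,*))$.

Suppose that $h_*$ is the identity. Give $(C,\partial C)$ a CW structure with all
vertices in $\partial C$. The boundary is connected and fixed by $h$, so every
edge is homotopic to its image under $h$ relative to its ends. Since knot
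exteriors are aspherical, these homotopies extend over the higher cells. Thus
$h$ is homotopic to the identity relative to $\partial C$. In a Haken manifold,
such a diffeomorphism is isotopic to the identity relative to the boundary
\cite[Theorem 7.1]{Wa}. This proves the claim.

As $\LK_K$ is aspherical, the subgroup $\Z^d$ from Lemma~\ref{lem:homology} is
induced by a map $\T^d\to\LK_K$. We compose it with $c$ and deform the result
within $\OO$ into $\A_K$.
\end{proof}

We fix this map $f$. The next lemma is the classical cup-length estimate of
Lusternik and Schnirelmann, applied to sets that are small on the level of
fundamental groups, in the spirit of Eilenberg and Ganea \cite{EG}.

\begin{lemma}\label{lem:cover}
Let $g:\T^d\to\A_K$ be homotopic to $f$. If $\T^d$ is covered by open sets
$V_1,\dots,V_k$ such that every $g(V_i)$ is negligible, then $k\ge d+1$.
\end{lemma}

\begin{proof}
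Otherwise we may assume $k=d$, adding empty sets if necessary. By
Lemma~\ref{lem:torus}, every loop in $V_i$ is null-homotopic in $\T^d$. The
$i$-th standard generator $x_i$ of $H^1(\T^d;\Z)$ therefore vanishes on $V_i$, and
lifts to $H^1(\T^d,V_i;\Z)$. The product $x_1\smile\dots\smile x_d$ then lifts to
$H^d(\T^d,V_1\cup\dots\cup V_d;\Z)=0$. But this product generates
$H^d(\T^d;\Z)$, a contradiction.
\end{proof}

\section{Unstable critical knots}

In this section we prove Theorem~\ref{thm:unstable}. We call a set
$Z\subset H^s(\T,\R^3)$ \emph{finite-dimensional analytic} if, near each of its
points, it is the common zero set of finitely many real analytic functions on a
finite-dimensional real analytic submanifold of $H^s$.

\begin{lemma}\label{lem:critanalytic}
The set of critical knots in $\A$ is finite-dimensional analytic.
\end{lemma}

\begin{proof}
This is the Lyapunov--Schmidt reduction. By (E1), an analytic chart centered at
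a critical knot turns $E$ into an analytic function $\hat E$ near the origin of a
Hilbert space, and the derivative of $\nabla\hat E$ at $0$ is self-adjoint and
Fredholm. Let $N$ be its kernel. The derivative restricts to an isomorphism of
$N^\perp$. By the analytic implicit function theorem, the zeros of the
$N^\perp$-component of $\nabla\hat E$ near $0$ form an analytic graph over a
neighborhood of $0$ in $N$. On this graph, the critical points are the zeros of
the $N$-component, which consists of $\dim N<\infty$ analytic functions.
\end{proof}

The next statement is the core of the argument. It does not involve the energy.

\begin{theorem}\label{thm:noretract}
Let $Z\subset\A_K$ be a compact, $G$-invariant, finite-dimensional analytic set
of smooth curves. Then $Z$ is not a deformation retract of $\A_K$.
\end{theorem}

\begin{proof}
Suppose that $r:\A_K\to Z$ is a retraction that is homotopic to the identity of
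$\A_K$.

\emph{Step 1: Reduction to finite dimensions.} Let $W_N$ be the space of
$\R^3$-valued trigonometric polynomials of degree at most $N$, and let
$P_N:H^s\to W_N$ be the Fourier truncation. The group $G$ acts linearly on $W_N$,
and $P_N$ is equivariant.

Let $z\in Z$, and let $M$ be a finite-dimensional analytic submanifold containing
$Z$ near $z$. For large $N$ the map $P_N$ is injective on $T_zM$. It then embeds a
neighborhood of $z$ in $M$ analytically into $W_N$, and the same neighborhood
works for all larger $N$. Finitely many such neighborhoods cover $Z$. Let
$\lambda>0$ be a Lebesgue number of this cover. Since $P_N$ converges to the
identity uniformly on $Z$, for large $N$ it also separates any two points of $Z$
at distance at least $\lambda$. For such $N$, the map $P_N$ is an equivariant
homeomorphism from $Z$ onto a compact real analytic subset $Y\subset W_N$. Let
$m:=\dim Y$.

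\emph{Step 2: $m\le d+3$.} A compact real analytic set can be triangulated. By
the theorem of Borel and Haefliger \cite{BH}, it has a fundamental class modulo
$2$: the sum of all simplices of top dimension is a cycle. Hence
$H_m(Z;\F_2)\ne0$. Because $Z$ is a retract of $\A_K$, this group injects into
$H_m(\A_K;\F_2)$. Lemma~\ref{lem:homology} gives $m\le d+3$.

\emph{Step 3: $m\ge d+4$.} By the theorem of Hilbert and Weyl, the
$G$-invariant polynomials on $W_N$ form a finitely generated algebra that
separates orbits. A set of generators defines a polynomial map
$\sigma:W_N\to\R^l$ whose non-empty fibres are exactly the orbits. The set
$Q:=\sigma(Y)$ is compact and subanalytic. By Lemma~\ref{lem:orbit}, all fibres
of $\sigma:Y\to Q$ have dimension $4$. The fibre dimension formula and the
triangulation theorem for compact subanalytic sets \cite[Chapters 4 and 8]{vdD}
show that $Q$ is a finite polyhedron of dimension $m-4$.

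The map $\pi:=\sigma\circ P_N:Z\to Q$ is the quotient map of the $G$-action. By
Lemma~\ref{lem:orbit}, $Q$ has an open cover by sets with negligible preimage
under $\pi$. Triangulate $Q$ so finely that the star of each vertex lies in a
member of this cover. For $0\le i\le m-4$, let $U_i$ be the union of the open
stars, in the barycentric subdivision, of the barycenters of all $i$-simplices.
The sets $U_i$ cover $Q$. For fixed $i$ these stars are pairwise disjoint, so
$\pi^{-1}(U_i)$ is negligible.

Now apply Lemma~\ref{lem:cover} to $g:=r\circ f$ and the $m-3$ open sets
$(\pi\circ g)^{-1}(U_i)$. We obtain $m-3\ge d+1$, which contradicts Step 2.
\end{proof}

It remains to produce a deformation retraction from the flow. The argument for
this goes back to \L{}ojasiewicz \cite{Lo}. The convergence statement is
\cite[Theorem 1.5]{DF} for our normalization.

\begin{lemma}\label{lem:limit}
For every $\gamma\in\A$ the limit $\phi_\infty(\gamma):=\lim_{t\to\infty}\phi_t(\gamma)$
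exists and is a critical knot. If it is a local minimizer, then
$\phi:[0,\infty]\times\A\to\A$ is continuous at $(\infty,\gamma)$.
\end{lemma}

\begin{proof}
Let $z$ be a critical limit point of the trajectory of $\gamma$. With the
constants from (E2) and for $0<\varepsilon<\delta$, put
\[
 \Lambda(\eta):=\frac{|E(\eta)-E(z)|^{1-\theta}}{\kappa(1-\theta)},\qquad
 V_\varepsilon:=\{\eta\in\A:\ \|\eta-z\|+\Lambda(\eta)<\varepsilon\}.
\]
As long as a trajectory $\xi$ lies in $V_\varepsilon$ and $E(\xi)>E(z)$, we have
\[
 -\frac{d}{dt}\Lambda(\xi)=\frac{\|\nabla E(\xi)\|^2}{\kappa\,(E(\xi)-E(z))^\theta}
 \ge\|\nabla E(\xi)\|=\|\xi'\|.
\]
So $\|\xi-z\|+\Lambda(\xi)$ does not increase. A trajectory can therefore leave
$V_\varepsilon$ only after passing through points of $V_\varepsilon$ with energy
below $E(z)$.

The trajectory of $\gamma$ enters every $V_\varepsilon$, and its energy never
falls below $E(z)$. Hence it converges to $z$. If $z$ is a local minimizer and
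$\varepsilon$ is small, then $E\ge E(z)$ on $V_\varepsilon$, so no trajectory
leaves $V_\varepsilon$. Choose $T$ with $\phi_T(\gamma)\in V_\varepsilon$. Then
$\|\phi_t(\eta)-z\|\le\varepsilon$ for all $t\in[T,\infty]$ and all $\eta$ in the
neighborhood $\phi_T^{-1}(V_\varepsilon)$ of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Let $Z=\phi_\infty(\A_K)$ be the set of critical knots in $\A_K$, and suppose
that all of them are local minimizers. By Lemma~\ref{lem:limit}, the flow is then
a deformation retraction of $\A_K$ onto $Z$. In particular, $Z$ is connected. By
(E2) the energy is constant on $Z$, and by (E3) the set $Z$ is compact. It is
$G$-invariant, consists of smooth curves by (E4), and is finite-dimensional
analytic by Lemma~\ref{lem:critanalytic}. This contradicts
Theorem~\ref{thm:noretract}. So some $z\in Z$ is not a local minimizer.

There are curves $\eta$ arbitrarily close to $z$ with $E(\eta)<E(z)$. By (E2),
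all critical knots within distance $\delta$ of $z$ have energy $E(z)$. Hence
$\|\phi_\infty(\eta)-z\|\ge\delta$ for these $\eta$, and $z$ is unstable.

Finally, suppose that $\phi_\infty$ is continuous on $\A_K$. Then $Z$ is again
connected, so $E$ is constant on $Z$. Since $E\ge E\circ\phi_\infty$, every point
of $Z$ minimizes $E$ on $\A_K$. This contradicts the choice of $z$.
\end{proof}

\begin{remark}
We used only that $E$ is non-negative, $G$-invariant and satisfies (E1)--(E4).
The conclusion of Theorem~\ref{thm:unstable} can therefore not be avoided by
designing a different energy with these properties. The gap between Steps 2 and 3
comes from the knot complement in Theorem~\ref{thm:BC}. It has the homology of a
circle, while its fundamental group contains $\Z^2$ exactly when $K$ is
non-trivial. The argument does not apply to the M\"obius energy, for which
$\infty$ can be moved through the complement at no cost and (E3) fails.
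\end{remark}

\section{Multiplicity in every knot class}

For Theorem~\ref{thm:LS} we combine Lemma~\ref{lem:cover} with a standard
deformation lemma. We write $Z_c$ for the set of critical knots in $\A_K$ with
energy $c$. It is compact by (E3).

\begin{lemma}\label{lem:deformation}
Let $c$ be a critical value of $E$ on $\A_K$, and let $U$ be an open neighborhood
of $Z_c$. If $X\subset\A_K$ is compact and $E\circ\phi_\infty\le c$ on $X$, then
$\phi_t(X)\subset U\cup\{E<c\}$ for some finite $t$.
\end{lemma}

\begin{proof}
Let $N_\varrho$ be the open $\varrho$-neighborhood of $Z_c$ in $\A_K$, and choose
$\varrho>0$ with $N_{2\varrho}\subset U$. By (E3) there are $b,\varepsilon>0$ such
that $\|\nabla E\|\ge b$ at all points of $\A_K\setminus N_\varrho$ with
$|E-c|\le\varepsilon$. We may assume $\varepsilon<b\varrho$. Consider the open
set
\[
 W:=\{E<c\}\cup\big(N_\varrho\cap\{E<c+\varepsilon\}\big).
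\]
A trajectory that crosses $N_{2\varrho}\setminus N_\varrho$ with energy in
$[c,c+\varepsilon]$ would lose at least $b\varrho>\varepsilon$ in energy, which is
impossible. So trajectories starting in $W$ remain in $U\cup\{E<c\}$. By
assumption, every trajectory starting in $X$ meets $W$. Finitely many of the open
sets $\phi_T^{-1}(W)$ therefore cover $X$, and the largest of these times $T$ has
the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
Suppose that the critical values on $\A_K$ are $c_1<\dots<c_k$ with $k\le d$, and
that each of these levels contains only finitely many congruence classes of
critical knots. Two congruent curves in $\A$ differ by an element of
$\mathrm{O}(3)$ and a reparametrization $x\mapsto\pm x+a$. A congruence class thus
consists of at most four $G$-orbits, and $Z_{c_j}$ is a finite union of disjoint
compact orbits. By Lemma~\ref{lem:orbit}, it has a negligible open neighborhood
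$U_j$.

We claim that every compact set $X\subset\A_K$ on which
$E\circ\phi_\infty\le c_j$ is covered by $j$ negligible open sets. Choose $t$ as in
Lemma~\ref{lem:deformation} for $c_j$ and $U_j$. The open set $\phi_t^{-1}(U_j)$ is
negligible, since the flow deforms each of its loops into $U_j$. On the compact
set $X':=X\setminus\phi_t^{-1}(U_j)$ we have $E\circ\phi_\infty<c_j$. Hence $X'$ is
empty if $j=1$, and $E\circ\phi_\infty\le c_{j-1}$ on $X'$ if $j>1$. The claim
follows by induction.

For $j=k$ and $X=f(\T^d)$, the claim contradicts Lemma~\ref{lem:cover}. Statements
(i) and (ii) follow from the definition of $d(K)$. Indeed, $d(K)=1$ only for torus
knots, and $d(K)\ge(n-1)+n$ for a sum of $n$ prime knots.
\end{proof}

\section{Exponentially many critical knots}

As in \cite{CEFM,GM}, we now obtain critical knots from symmetry. Here we use a
single half-turn, which can act on a composite knot in many inequivalent ways.
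Equivariant connected sums of strongly invertible knots go back to Sakuma
\cite{Sa}.

Let $K$ be as in Theorem~\ref{thm:many}, and let $\rho$ be the half-turn about the
vertical axis. We call $\gamma$ \emph{symmetric} if $\gamma(-x)=\rho\gamma(x)$ for
all $x$. A \emph{word} is a list $w=(K_1,\dots,K_n)$ of the prime summands of $K$
in some order. There are $n!/(n_1!\cdots n_r!)$ words.

Given $w$, place smooth symmetric representatives of $K_1,\dots,K_n$ above one
another, separated by horizontal planes $S_1,\dots,S_{n-1}$. Each of them meets
the axis in exactly two points. Join the upper point of $K_i$ to the lower point
of $K_{i+1}$ by a thin $\rho$-invariant band along the axis, and form the band
sum. Since all summands are invertible, the result has type $K$. After smoothing,
scaling and translating, we obtain a smooth symmetric curve $\gamma_w\in\A_K$.

To recover $w$ from the symmetry, we use the standard description of the exterior
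of a composite knot, see \cite[Section 2]{Bu}. Its outermost JSJ piece is
$P\times S^1$, where $P$ is a disc with $n$ holes and the circles are meridians.
The outer boundary of $P$ corresponds to the knot. To each hole the exterior of
one summand is attached, and we label the hole by the type of this summand. The
piece and its fibration are unique up to isotopy. A diffeomorphism $\tau$ of $S^3$
that preserves the knot thus induces a mapping class $[\tau]$ of $P$, which
depends only on the isotopy class of $\tau$ among such diffeomorphisms. Here
isotopies of $P$ need not fix the boundary pointwise.

Let $P_w$ be a round disc with $n$ round holes centered on a diameter and labeled
in the order $w$. Let $r_w$ be the reflection in this diameter. We say that $\tau$
\emph{has the word $w$} if a homeomorphism $P\to P_w$ that respects the outer
boundary and the labels conjugates $[\tau]$ to the class of $r_w$.

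\begin{lemma}\label{lem:word}
As a symmetry of $\gamma_w$, the half-turn $\rho$ has the word $w$. If a
diffeomorphism has the words $w$ and $w'$, then $w'$ is equal to $w$ or to its
reverse.
\end{lemma}

\begin{proof}
The spheres $S_i\cup\{\infty\}$ meet the exterior of $\gamma_w$ in disjoint
essential annuli. These are isotopic to $a_i\times S^1$, where
$a_1,\dots,a_{n-1}$ are disjoint arcs in $P$ with ends on the outer boundary. The
arcs cut $P$ into a chain of $n$ discs with one hole each, labeled in the order
$w$. We may therefore identify $P$ with $P_w$ in such a way that $a_i$ is a chord
perpendicular to the diameter, between the holes $i$ and $i+1$.

The half-turn preserves each of the annuli and each summand. It preserves the
orientation of $S^3$ and reverses the knot. So it reverses the meridians, and
hence also the orientation of $P$. It follows that $[\rho]\circ r_w$ preserves the
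orientation of $P$, every hole and, up to isotopy, every $a_i$. As the pieces
between the arcs are annuli, this mapping class is trivial. This proves the first
assertion.

For the second, give $P_w$ an $r_w$-invariant hyperbolic metric with geodesic
boundary. Consider an essential simple arc with both ends on the outer boundary,
and suppose that $r_w$ maps it, up to isotopy, to itself with reversed direction.
Its unique geodesic representative orthogonal to the boundary is then reversed by
$r_w$. Being simple, it meets the fixed point set of $r_w$ only in its midpoint.
Each of its halves thus lies in one of the two discs into which the diameter cuts
$P_w$, so the arc is isotopic to one of the $a_i$. Conversely, each $a_i$ is
reversed by $r_w$. The system of arcs $\{a_1,\dots,a_{n-1}\}$ is therefore
determined up to isotopy by the mapping class. So is the chain of labeled pieces
into which it cuts $P$, and this chain spells $w$ up to reversal.
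\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The map $\gamma\mapsto\rho\gamma(-\,\cdot)$ is an isometry of $\A$ that preserves
$E$, so it commutes with the flow. Hence $t\mapsto\phi_t(\gamma_w)$,
$t\in[0,\infty]$, is a path of symmetric curves from $\gamma_w$ to a smooth
critical knot $z_w\in\A_K$. Mollifying with an even kernel, we can join these two
curves by a smooth isotopy of symmetric embeddings. Let $h_t$ be an ambient isotopy
that covers it. The diffeomorphisms $h_t^{-1}\rho\,h_t$ all preserve the image of
$\gamma_w$, so they induce the same mapping class of $P$. By Lemma~\ref{lem:word},
$\rho$ has the word $w$ as a symmetry of $z_w$.

The group of rotations that preserve the image of $z_w$ acts faithfully on $\T$ by
isometries, and it is finite by Lemma~\ref{lem:orbit}. It is thus dihedral, and its
elements that reverse the knot fall into at most two conjugacy classes. An
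orientation-preserving congruence respects the labels, because the summands are
invertible. So conjugate symmetries have the same words. If $z_{w'}$ is mapped
onto $z_w$ by a rotation, then one of the two conjugacy classes has the word $w'$.
By Lemma~\ref{lem:word}, this happens for at most four words $w'$. Allowing
reflections as well, at most eight words lead to the same congruence class. This
proves the bound for $K$.

On the boundary of a thin symmetric tube around $\gamma_w$, the half-turn acts as
$(u,v)\mapsto(-u,-v)$ in suitable longitude and meridian coordinates. The straight
$(2,1)$-curve through $(0,0)$ is therefore a symmetric representative of the
$(2,1)$-cable of $K$. Its exterior consists of a cable space and the exterior of
$\gamma_w$. The piece $P\times S^1$ is now the unique JSJ piece adjacent to the
outermost one, and $\rho$ acts on it as before. The definition of words and the
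argument above thus apply without change.
\end{proof}

\end{document}
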